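\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{The virial coefficients of the ideal anyon gas\\ as functions of the statistics parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:} We study how the virial coefficients $a_N$ of the ideal anyon gas depend on the statistics parameter $\alpha$. We prove that each $a_N$ is real analytic away from the bosonic values of $\alpha$, and that near $\alpha=0$ it is the sum of a convergent power series in $|\alpha|$. We then compute this series through the third order, for all $N$. The coefficient of $|\alpha|^3$ is negative for $N=4$ and is different from zero for infinitely many $N$. This disproves the conjecture of Kristoffersen, Mashkevich, Myrheim, and Olaussen that all virial coefficients but the second are analytic functions of $\alpha$.

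\section{Introduction}

Anyons are identical particles in the plane whose wave function acquires a phase $e^{i\pi\alpha}$ when two of them are exchanged (Leinaas and Myrheim \cite{LeMy}, Wilczek \cite{Wi}). They are bosons for $\alpha=0$ and fermions for $\alpha=1$. For the values in between, even the ideal gas has not been solved, and much of what is known about its thermodynamics concerns the virial coefficients. The second one was computed by Arovas, Schrieffer, Wilczek, and Zee \cite{ASWZ}, and has a corner at $\alpha=0$. For the third one, Sen \cite{Se} found a symmetry under $\alpha\mapsto1-\alpha$, and Mashkevich, Myrheim, and Olaussen \cite{MMO} obtained accurate numerical values. Formal perturbation theory in $\alpha$ was carried out for the whole virial expansion by Comtet, McCabe, and Ouvry \cite{CMO} at first order, and by Dasni\`eres de Veigy and Ouvry \cite{DO} and Emparan and Valle Basagoiti \cite{EV} at second order. The rigorous literature deals mostly with the ground state energy; see Lundholm and Solovej \cite{LS}, Larson and Lundholm \cite{LL}, and the recent preprint \cite{TL}.

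At first order in $|\alpha|$ only the second virial coefficient changes, and Sen's symmetry makes the third as regular at the bosonic point as at the fermionic one. Kristoffersen, Mashkevich, Myrheim, and Olaussen \cite[\S1]{KMMO} conjectured that \emph{every virial coefficient other than the second is an analytic function of $\alpha\in\mathbb{R}$}, and fitted their Monte Carlo data for the fourth accordingly. In this paper we show that the conjecture fails, and that it fails only through odd powers of $|\alpha|$ at the bosonic points.

Two singular limits are involved. One is $\alpha\to0$, since the statistical interaction is not a relatively bounded perturbation of the Laplacian. The other is the thermodynamic limit, which we take by sending to zero the frequency $\omega$ of a harmonic trap, as proposed by Comtet, Georgelin, and Ouvry \cite{CGO}. Our method is to prove that the cluster coefficients continue analytically in the pair $(\alpha,\omega)$ beyond $(0,0)$. The two limits may then be exchanged, and the Taylor coefficients reduce to Gaussian integrals.

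Let us fix the notation. We identify $\mathbb{R}^2$ with $\mathbb{C}$ and set, for $x\in\mathbb{C}^N$,
\[
\mathcal{D}(x)\equiv\prod_{j<k}(x_j-x_k)\,,\qquad X_N\equiv\{\mathcal{D}\neq0\}\,,\qquad A\equiv\nabla\arg\mathcal{D}\,.
\]
For $\alpha\in\mathbb{R}$ and $\omega>0$, the Hamiltonian $H_N(\alpha,\omega)$ of $N$ ideal anyons is the self-adjoint operator on the symmetric functions of $L^2(\mathbb{C}^N)$ associated with the closure of the form
\begin{equation}\label{form}
\int_{\mathbb{C}^N}|(-i\nabla+\alpha A)u|^2+\omega^2|x|^2|u|^2\,dx\,,\qquad u\in C_c^\infty(X_N)\text{ symmetric}.
\end{equation}
Let $Z_N(\alpha,\omega)\equiv\Tr e^{-H_N(\alpha,\omega)}$. We define $b_N(\alpha,\omega)$ by
\begin{equation}\label{bN}
\log\Bigl(1+\sum_{N\ge1}Z_N(\alpha,\omega)z^N\Bigr)=\sum_{N\ge1}\frac{b_N(\alpha,\omega)}{4N\omega^2}\,z^N\,.
\end{equation}
The cluster coefficients are the limits $b_N(\alpha)\equiv\lim_{\omega\to0}b_N(\alpha,\omega)$, and $b_1=1$. The pressure $\mathcal{P}$, the density $\rho$, and the virial coefficients $a_N$ are given, in thermal units, by
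\[
\mathcal{P}\equiv\sum_{N\ge1}b_N(\alpha)z^N\,,\qquad\rho\equiv z\,\partial_z\mathcal{P}\,,\qquad\mathcal{P}=\sum_{N\ge1}a_N(\alpha)\rho^N\,.
\]
All series in $z$ or $\rho$ are understood as formal power series. Thus $a_N$ is a polynomial in $b_2,\dots,b_N$. It is even and $2$-periodic in $\alpha$.

We have two goals. The first is reached in Theorem \ref{analytic}: for every $N$, the restriction of $a_N$ to the \emph{closed} interval $[0,2]$ extends holomorphically to a complex neighbourhood of it. So the perturbation series of $a_N$ converges both at the bosonic and at the fermionic point. The second goal is to compute the series at $\alpha=0$. In Theorem \ref{third} we obtain
\begin{equation}\label{free}
\sum_{N\ge2}\frac{a_N(\alpha)-a_N(0)}{N-1}\,\rho^N=|\alpha|\,\rho^2+\alpha^2f_2(\rho)+|\alpha|^3f_3(\rho)+O(\alpha^4)\,,
\end{equation}
coefficient by coefficient in $\rho$, with explicit $f_2$ and $f_3$. In Theorem \ref{main} we deduce that
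\begin{equation}\label{a4}
a_4(\alpha)=\frac1{16}\Bigl(1+\frac{\log(2+\sqrt3)}{\sqrt3}\Bigr)\alpha^2-c\,|\alpha|^3+O(\alpha^4)\,,
\end{equation}
where
\begin{equation}\label{c}
c\equiv\frac32\int_0^1\!\!\int_0^s\Bigl(\frac{w^2}{2s(2-s)-w^2}+\frac{2s(1-s)}{1+2s(1-s)-w^2}\Bigr)\,dw\,ds\approx0.295\,.
\end{equation}
The integrand is positive, so $a_4$ is not of class $C^3$. The same is true of infinitely many $a_N$.

To compare with earlier work, we note that analyticity away from the bosonic points is asserted in \cite{KMMO} on physical grounds. We know of no proof of it in the thermodynamic limit, and of no proof that the series at $\alpha=0$ converges. The first two orders in \eqref{free} were computed formally in \cite{CMO,DO,EV}. The third order appears to be new even at the formal level.

\medskip

The plan is the following. Section \ref{loops} recalls the representation of $b_N$ by Brownian loops, which gives analyticity in $\omega$. Section \ref{operators} introduces the auxiliary operators which give analyticity in $\alpha$. Section \ref{rep} combines the two. In Section \ref{gauss} we express the Taylor coefficients at $\alpha=0$ by Gaussian integrals indexed by diagrams, and in Section \ref{diagrams} we evaluate them. Section \ref{asymptotics} contains the proofs of \eqref{free} and \eqref{a4}. Throughout, the constants $C$ may depend on $N$.

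\section{The cluster coefficients as integrals over Brownian loops}\label{loops}

The representation used in this section is the one by which the cluster coefficients are shown to be finite in \cite[\S4]{KMMO}. We only need to keep track of the trap.

\begin{prop}\label{omega}
The following statements hold for every $N$.
\begin{enumerate}
\item[(i)] $Z_N(\alpha,\omega)$ is even and $2$-periodic in $\alpha$, and $Z_N(\alpha,\omega)\le Z_N(0,\omega)\le(2\sinh\omega)^{-2N}$.
\item[(ii)] There is $\omega_N>0$ such that $b_N(\alpha,\cdot)$ extends holomorphically to the disc $|\omega|<\omega_N$, with a bound independent of $\alpha\in\mathbb{R}$.
\end{enumerate}
\end{prop}
\proof
We apply the Feynman--Kac--It\^o formula (see \cite{BHL}) with Dirichlet conditions on an increasing sequence of symmetric, relatively compact open sets which exhaust $X_N$. We can pass to the limit because the forms converge monotonically and $\mathbb{C}^N\setminus X_N$ is polar. Thus $Z_N(\alpha,\omega)$ is obtained from the Wiener integral for $Z_N(0,\omega)$, which runs over the paths from a point to one of its permutations, by inserting the factor $e^{i\pi\alpha Q}$. Here $\pi Q$ is the variation of $\arg\mathcal{D}$ along the path. Since $Q$ is an integer and changes sign under complex conjugation, (i) follows.

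A cycle of length $k$ of the permutation gives a Brownian loop $\gamma:[0,k]\to\mathbb{C}$. If $\gamma_1,\dots,\gamma_\nu$ are the loops, then $Q=\sum_iQ(\gamma_i)+\sum_{i<j}Q(\gamma_i,\gamma_j)$, and $Q(\gamma_i,\gamma_j)=0$ when the two loops lie in disjoint discs. By Mayer's formula, the coefficient of $z^N$ in \eqref{bN} is a finite linear combination of integrals, over loops of total duration $N$, of
\[
\Psi\,\exp\Bigl(-\omega^2\sum_i\int|\gamma_i|^2dt\Bigr)\,,\qquad
\Psi\equiv\prod_ie^{i\pi\alpha Q(\gamma_i)}\sum_{\mathcal{G}}\prod_{ij\in\mathcal{G}}\bigl(e^{i\pi\alpha Q(\gamma_i,\gamma_j)}-1\bigr)\,,
\]
where $\mathcal{G}$ runs over the connected graphs on $\{1,\dots,\nu\}$. The points $\gamma_i(0)$ are integrated with Lebesgue measure, and the $\gamma_i-\gamma_i(0)$ are independent Brownian bridges.

We integrate over a common translation of the loops. This fixes $\gamma_1(0)=0$ and replaces the exponential by $\pi(N\omega^2)^{-1}e^{-\omega^2Y}$, with $Y\equiv\min_{y\in\mathbb{C}}\sum_i\int|\gamma_i-y|^2dt$. Let $d\equiv2\sum_i\max|\gamma_i-\gamma_i(0)|$. We have $|\Psi|\le C$, and $\Psi=0$ unless all loops lie within distance $d$ of the origin, in which case $Y\le Nd^2$. Since $d$ has Gaussian tails, (ii) follows.
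\qed

\medskip
At $\omega=0$ this is the formula for $b_N(\alpha)$ used in \cite{KMMO}, so our coefficients are those of the conjecture.

\section{The auxiliary operators $V$ and $T_\alpha$}\label{operators}

Let $N\ge2$. We write $H_\alpha\equiv H_N(\alpha,1)$ and denote by $h_\alpha$ its closed form. By scaling, $Z_N(\alpha,\omega)=\Tr e^{-\omega H_\alpha}$. Hence Proposition \ref{omega} (i) implies that $H_\alpha^{-1}$ belongs to the Schatten class $\mathfrak{S}_m$ with $m\equiv2N+1$. Away from the bosonic points we use a Hardy inequality of the type proved in \cite{LS,LL}.

\begin{lem}\label{hardy}
If $\alpha\in{]0,2[}$, then $\|Au\|^2\le C_\alpha\,h_\alpha[u]$ for all symmetric $u\in C_c^\infty(X_N)$.
\end{lem}
\proof
For $j<k$ write $x_j=\xi+y$ and $x_k=\xi-y$. Let $E_{jk}$ be the set where $|y|<|x_l-\xi|$ for all $l\neq j,k$. With the other variables fixed, this is a disc in $y$, on which $\mathcal{D}/y$ is holomorphic, even, and free of zeros. Its argument has an even single-valued branch, which we remove by a gauge transformation. On each circle $|y|=\mathrm{const}$ we are left with the operator $-i\partial_\theta+\alpha$ acting on even Fourier modes. Therefore
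\[
\operatorname{dist}(\alpha,2\mathbb{Z})^2\int_{E_{jk}}\frac{|u|^2}{|x_j-x_k|^2}\,dx\le C\,h_\alpha[u]\,.
\]
If $(j,k)$ is a closest pair of $x\in X_N$, then $x\in E_{jk}$ and $|A(x)|\le C/|x_j-x_k|$. We conclude by summing over the pairs.
\qed

\medskip
The inequality fails at $\alpha=0$. There we use the non-self-adjoint Hamiltonian on which the formal computations are based (see \cite{DO} and Ouvry \cite[\S2]{Ou}). Let $\mathcal{H}^s$ be the scale of spaces of symmetric functions with norms $\|H_0^sv\|$, and set
\[
V\equiv-4\sum_{j<k}\frac{\bar\partial_j-\bar\partial_k}{x_j-x_k}\,,\qquad T_\alpha\equiv H_0+\alpha V\quad\text{on }\mathcal{H}^1\,,
\]
where $\bar\partial_j=\partial/\partial\bar x_j$ acts before the division. The next lemma shows that $V$ is a regular perturbation.

\begin{lem}\label{V}
$V$ is bounded from $\mathcal{H}^s$ to $\mathcal{H}^{s-1}$ for all $s\in[3/4,1]$.
\end{lem}
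\proof
The space $\mathcal{H}^s$ is contained in the Sobolev space of order $2s$. If $v\in\mathcal{H}^1$, then $(\bar\partial_j-\bar\partial_k)v$ has a square integrable gradient and is odd in $x_j-x_k$. Odd functions on $\mathbb{R}^2$ satisfy $\int|g|^2|y|^{-2}\le\int|\nabla g|^2$, which settles $s=1$. The case $s=3/4$ follows from the form inequality $|y|^{-1}\le C\sqrt{-\Delta}$ on $\mathbb{R}^2$ (Herbst \cite{He}). The other cases follow by interpolation.
\qed

\medskip
In particular, for small complex $\alpha$ the operator $T_\alpha$ is closed and has compact resolvent.

\begin{prop}\label{iso}
For all sufficiently small $\alpha>0$, the operators $T_\alpha$ and $H_\alpha$ have the same eigenvalues, with the same algebraic multiplicities.
\end{prop}
\proof
Let $\alpha N(N-1)\le2$ and $J\equiv|\mathcal{D}|^\alpha$. With $\langle x\rangle\equiv(1+|x|^2)^{1/2}$ we have
\[
J\le C\langle x\rangle\,,\qquad \frac{J}{|x_j-x_k|}\le C\langle x\rangle\,|x_j-x_k|^{\alpha-1}\,.
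\]
By the H\"older and Sobolev inequalities, $\int_{\mathbb{R}^2}|y|^{2\alpha-2}|g|^2\le C_\alpha\int_{\mathbb{R}^2}(|g|^2+|\nabla g|^2)$. Since $\|H_0v\|$ controls $\|\langle x\rangle^2v\|$ and $\|\langle x\rangle\nabla v\|$, we obtain, for symmetric $v\in C_c^\infty(\mathbb{C}^N)$,
\[
\sum_{j<k}\Bigl\|\frac{Jv}{x_j-x_k}\Bigr\|+\|(-i\nabla+\alpha A)Jv\|+\|\,|x|Jv\|\le C_\alpha\|H_0v\|\,.
\]
The first term allows us to cut $Jv$ off near $\{\mathcal{D}=0\}$ with an error that tends to zero in the form norm. So $J$ extends to a bounded map from $\mathcal{H}^1$ to the domain of $h_\alpha$. On $X_N$, every local branch of $\mathcal{D}^\alpha$ satisfies $-\Delta(\mathcal{D}^\alpha v)=\mathcal{D}^\alpha(-\Delta+\alpha V)v$. It follows that
\begin{equation}\label{inter}
h_\alpha(Jv,u)=\langle T_\alpha v,Ju\rangle\qquad\forall v\in\mathcal{H}^1\,,
\end{equation}
first for $u\in C_c^\infty(X_N)$, and then for all $u$ in the domain of $h_\alpha$, because $\|Ju\|^2\le Ch_\alpha[u]$.

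If $v$ belongs to the root space of $T_\alpha$ at $\lambda$, then so does $T_\alpha v$. Hence $JT_\alpha v\in L^2$, and \eqref{inter} gives $H_\alpha Jv=JT_\alpha v$. Thus $J$ injects this root space into $\ker(H_\alpha-\lambda)$. Conversely, \eqref{inter} shows that, for real $\lambda$, $J$ injects $\ker(H_\alpha-\lambda)$ into $\ker(T_\alpha^*-\lambda)$, which has the same dimension as $\ker(T_\alpha-\lambda)$.
\qed

\begin{prop}\label{alpha}
There is a complex neighbourhood $U$ of $[0,2]$ such that, for every $\omega>0$, the restriction of $Z_N(\cdot,\omega)$ to $[0,2]$ extends holomorphically to $U$. The extension is bounded uniformly for $\omega$ in compact subsets of $]0,+\infty[$, and near $\alpha=0$ it equals $\Tr e^{-\omega T_\alpha}$.
\end{prop}
\proof
Let $\Sigma\equiv\{\lambda\neq0:|\arg\lambda|<\pi/4\}$. For $\lambda\notin\Sigma$ and $t>0$ we have $|1-\lambda/t|\ge1/\sqrt2$. Hence, if $\|\alpha VH_0^{-1}\|\le1/2$, the resolvent
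\begin{equation}\label{res}
(T_\alpha-\lambda)^{-1}=H_0^{-1}\bigl(1-\lambda H_0^{-1}+\alpha VH_0^{-1}\bigr)^{-1}
\end{equation}
is holomorphic in $\alpha$ and bounded in $\mathfrak{S}_m$, uniformly in $\lambda\notin\Sigma$. By the Cauchy integral over $\partial\Sigma$, the operator $e^{-\omega T_\alpha/m}$ is holomorphic with values in $\mathfrak{S}_m$. So $\Tr e^{-\omega T_\alpha}$ is holomorphic, with the stated bound. For small $\alpha\ge0$ it equals $Z_N(\alpha,\omega)$, by Lidskii's theorem and Proposition \ref{iso}. The point $\alpha=2$ is covered by the symmetry $\alpha\mapsto2-\alpha$.

Now let $\beta\in{]0,2[}$. The form \eqref{form} is a polynomial in $\alpha$. By Lemma \ref{hardy}, $h_\alpha-h_\beta$ is the form of $H_\beta^{1/2}K(\alpha)H_\beta^{1/2}$, where $K$ is a polynomial with bounded operator coefficients and $K(\beta)=0$. For complex $\alpha$ near $\beta$, the associated operator has resolvent $H_\beta^{-1/2}(1-\lambda H_\beta^{-1}+K(\alpha))^{-1}H_\beta^{-1/2}$, and the same argument applies. Finitely many of the discs so obtained cover $[0,2]$, and the extensions agree on their intersections.
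\qed

\section{Representation of $b_N$ and $a_N$ in terms of analytic functions}\label{rep}

We now pass from separate to joint analyticity. This step is an instance of the cross theorem of Bernstein and Siciak \cite{Si}. We include the short argument for the bounded case.

\begin{thm}\label{analytic}
For every $N$, the function $b_N(\alpha,\omega)$, with $\alpha\in[0,2]$ and $\omega>0$ small, extends holomorphically to a neighbourhood of $[0,2]\times\{0\}$ in $\mathbb{C}^2$. In particular, $b_N(\alpha)$ and $a_N(\alpha)$ are real analytic on $\mathbb{R}\setminus2\mathbb{Z}$, and near $0$ they are sums of convergent power series in $|\alpha|$.
\end{thm}
\proof
Let $U$ be an open rectangle around $[0,2]$ on which Proposition \ref{alpha} holds for $Z_2,\dots,Z_N$, and let $\delta\equiv\omega_N/13$. For $\alpha\in U$, let $\Pi_n(\alpha,\cdot)$ be the polynomial of degree at most $n$ which interpolates $b_N(\alpha,\cdot)$ at the points $\delta(1+i/n)$, $0\le i\le n$. It is holomorphic in both variables. Let $|\omega|\le3\delta$. Lagrange's formula gives
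\[
|\Pi_n(\alpha,\omega)|\le C(10n)^n/n!\le C(10e)^n\qquad\forall\alpha\in U\,.
\]
Proposition \ref{omega} (ii) and Hermite's remainder formula on the circle of radius $12\delta$ give
\[
|\Pi_n(\alpha,\omega)-b_N(\alpha,\omega)|\le C2^{-n}\qquad\forall\alpha\in[0,2]\,.
\]
Let $\mu(\alpha)$ be the harmonic measure of $[0,2]$ in $U\setminus[0,2]$. It extends continuously by $1$ to $[0,2]$. By the two constants theorem, $|\Pi_{n+1}-\Pi_n|\le C2^{-n\mu}(10e)^{n(1-\mu)}$. Hence $\Pi_n$ converges uniformly where $\mu>9/10$ and $|\omega|<3\delta$, and its limit is the required extension.
\qed

\medskip
Accordingly, for small $\alpha\ge0$ we write $\mathcal{P}=\sum_{n\ge0}\alpha^n\mathcal{P}_n(z)$, coefficient by coefficient in $z$. By the theorem, $\mathcal{P}_n$ is the limit as $\omega\to0^+$ of the coefficient $\mathcal{P}_n^\omega$ of $\alpha^n$ in $\sum_Nb_N(\alpha,\omega)z^N$.

\section{The auxiliary Gaussian integrals}\label{gauss}

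A \emph{diagram} is a connected directed multigraph $G$ with two incoming and two outgoing lines at each vertex. Lines from a vertex to itself are allowed. Suppose that $G$ has $n$ vertices, and assign distinct times $t_v\in[0,1[$ to them. A system of \emph{lengths} assigns to each line $e$, from $v$ to $w$, a number $s_e>0$ with $s_e\in t_w-t_v+\mathbb{Z}$. The total length $|s|$ is an integer, and we set
\[
\int_G\varphi\equiv\int_{[0,1[^n}\sum_sz^{|s|}\varphi(s)\,dt\,.
\]
In all estimates $|s|=N$ is fixed and $\omega\le1$. We denote by $\U(s)$ the determinant of the form $\sum_es_eP_e^2$ on the lattice of integer circulations of $G$. It is the sum, over the spanning trees, of the product of the lengths of the lines outside the tree.

Each line carries an initial and a final momentum $p_e^-,p_e^+\in\mathbb{C}$. We require that at each vertex the two arriving momenta $p_1,p_2$ and the two departing momenta $p_1',p_2'$ have the same sum. On the resulting linear space, $\E$ denotes expectation for the Gaussian density proportional to
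\begin{equation}\label{density}
\exp\Bigl(-\sum_e\sigma_e|P_e|^2-\sum_e\frac{|\varepsilon_e|^2}{4\omega^2\sigma_e}\Bigr)\,,\qquad P_e\equiv\frac{p_e^++p_e^-}2\,,\quad\varepsilon_e\equiv p_e^+-p_e^-\,,\quad\sigma_e\equiv\frac{\tanh\omega s_e}\omega\,.
\end{equation}
The two \emph{transfers} at a vertex $v$ are $q\equiv p_1-p_1'$ and $\tilde q\equiv p_1-p_2'$. The $2n$ transfers are linearly independent, because different vertices involve different variables. We put
\[
\Theta_v\equiv\frac{\tilde q}q+\frac q{\tilde q}\,,\qquad\Phi_G\equiv\frac12\prod_v(2+\Theta_v)+\frac12\prod_v(2-\Theta_v)\,.
\]
For $n=1,2,3$ we have, respectively, $\Phi_G=2$, $\Phi_G=4+\Theta_1\Theta_2$, and $\Phi_G=8+2\sum_{v<w}\Theta_v\Theta_w$. So only products of two quotients will have to be averaged.

We use the following fact about least squares (cf.~Ben-Tal and Teboulle \cite{BT}). Let $B$ be a real matrix of full row rank and let $w_i>0$. By the Cauchy--Binet formula, the minimiser of $\sum w_i|y_i|^2$ under the constraint $By=b$ is a convex combination of the solutions $B_I^{-1}b$ supported on the column bases $I$ of $B$. Thus
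\begin{equation}\label{ls}
|y|\le C_B|b|\,,\qquad\text{with $C_B$ independent of the weights.}
\end{equation}

Given $\varepsilon$ with $\sum_e\varepsilon_e=0$, let $P(\varepsilon)$ minimise $\sum\sigma_e|P_e|^2$ among the $P$ compatible with $\varepsilon$. Then $P=P^\circ+P(\varepsilon)$, where $P^\circ$ is a Gaussian circulation independent of $\varepsilon$, and $|P(\varepsilon)|\le C|\varepsilon|$ by \eqref{ls}. By a \emph{form} we mean a fixed real linear combination $\ell$ of the momenta. We write $\ell^\circ$ for its value at $(P,\varepsilon)=(P^\circ,0)$, and
\[
\|\ell\|^2\equiv\E|\ell|^2\,,\qquad r(\ell,q)\equiv\E[\ell\bar q]/\|q\|^2\,.
\]
Then $\|\ell-\ell^\circ\|\le C\omega$. As $\omega\to0$ with $s$ fixed, $P^\circ$ converges in law to the circulation with density proportional to $\exp(-\sum s_e|P_e|^2)$. We use $\E^\circ$ and $r^\circ$ for that law.

A conditional mean is the minimiser of the quadratic form in \eqref{density} under the given conditions. This yields the following rule.
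\begin{quote}
(R) If we condition on forms which depend only on $\varepsilon$, then the conditional mean converges as $\omega\to0$. In the limit, $\varepsilon$ minimises $\sum|\varepsilon_e|^2/s_e$ under the conditions and $\sum\varepsilon_e=0$, and $(s_eP_e)_e$ is orthogonal to all circulations.
\end{quote}

\begin{lem}\label{two}
Let $q_1,q_2$ be transfers at distinct vertices, let $\ell_1,\ell_2$ be forms, and let $I\equiv\E[\ell_1\ell_2/(q_1q_2)]$. Then $\E[\ell_1/q_1]=r(\ell_1,q_1)$, and $I$ is unchanged if $\ell_1,\ell_2$ are replaced by their conditional means given $(q_1,q_2)$. Uniformly in $s$ and $\omega$,
\begin{equation}\label{bound}
|I|\le C\min\Bigl(1,\frac{\|\ell_1\|+\|\ell_2\|}{\|q_2\|}\Bigr)\,.
\end{equation}
Moreover, the following statements hold as $\omega\to0$ with $s$ fixed.
\begin{enumerate}
\item[(i)] If $q_1^\circ,q_2^\circ$ are linearly independent, then $I\to\E^\circ[\ell_1\ell_2/(q_1q_2)]$.
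\item[(ii)] If $q_1^\circ=\pm q_2^\circ\neq0$, then $I\to r^\circ(\ell_1,q_1)\,r^\circ(\ell_2,q_2)$.
\item[(iii)] If $q_1^\circ=0\neq q_2^\circ$, then $I\to j(\ell_1)\,r_2+r^\circ(\ell_1,q_2)\,j(\ell_2-r_2q_2)$. Here $r_2\equiv r^\circ(\ell_2,q_2)$, and $j(\ell)\equiv\lim r(\ell,q_1)$ is given by {\rm(R)} with the condition $q_1=1$.
\end{enumerate}
\end{lem}
\proof
The differences between the $\ell_i$ and their conditional means are independent of $(q_1,q_2)$, and their joint law is invariant under multiplication by a common phase. So they do not contribute to $I$. The same argument with one transfer gives $\E[\ell_1/q_1]=r(\ell_1,q_1)$. Write the conditional mean of $\ell_2$ as $m_1q_1+m_2q_2$. Then
\[
m_1=r(\ell_2-m_2q_2,q_1)\,,\qquad m_2=r(\ell_2-m_1q_1,q_2)\,,
\]
and
\[
I=m_1r(\ell_1,q_2)+m_2r(\ell_1,q_1)=r(\ell_1,q_1)r(\ell_2,q_2)+m_1\,r\bigl(\ell_1-r(\ell_1,q_1)q_1,\,q_2\bigr)\,.
\]
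By \eqref{ls}, $m_1$, $m_2$, and all coefficients $r(\cdot,q_i)$ of fixed forms are uniformly bounded. Together with $|r(\ell,q_2)|\le\|\ell\|/\|q_2\|$, this proves \eqref{bound}. In case (i) every coefficient converges to its value for $\E^\circ$. In case (ii) the factor of $m_1$ in the last expression tends to zero. In case (iii) we have $r(q_1,q_2)\to0$, so $m_2\to r_2$ and $m_1\to j(\ell_2-r_2q_2)$.
\qed

\medskip
The next proposition links these integrals to the gas.

\begin{prop}\label{wick}
For $n\in\{1,2,3\}$ we have
\begin{equation}\label{Pn}
\mathcal{P}_n^\omega=(-1)^n\sum_G\frac1{|\operatorname{Aut}G|}\int_G\bigl(1+O(\omega^2)\bigr)\frac{\E\,\Phi_G}{\U}\,.
\end{equation}
The sum runs over the diagrams with $n$ vertices and is performed before the integration in $t$. The error term is uniform in the lengths for each fixed $|s|$.
\end{prop}
\proof
By scaling, $\omega T_\alpha$ is unitarily equivalent to $H+\alpha V$, where $H\equiv H_N(0,\omega)$. We claim that the coefficient of $\alpha^n$ in $\Tr e^{-H-\alpha V}$ is
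\begin{equation}\label{dyson}
(-1)^n\int_{0<t_1<\dots<t_n<1}\Tr\bigl(e^{-u_nH}V\cdots e^{-u_1H}V\bigr)\,dt\,,
\end{equation}
where $u_1,\dots,u_n$ are the gaps between the times on $\mathbb{R}/\mathbb{Z}$. To estimate the trace, we may suppose that $u_n\ge1/n$. We apply Lemma \ref{V} to the successive factors $V$ with $s=1,7/8,3/4$. Each intermediate factor $e^{-u_iH}$ then has norm at most $C_\omega u_i^{-7/8}$, and $e^{-u_nH}$ is of trace class from $\mathcal{H}^{-1/4}$ to $\mathcal{H}^1$. So the integrand has an integrable majorant, which also works for the bounded operators $Ve^{-\delta H}$ in place of $V$. For these, \eqref{dyson} is Duhamel's formula. As $\delta\to0$, the operators $Ve^{-\delta H}H^{-1}$ and their adjoints converge strongly and boundedly. Hence the resolvents \eqref{res} converge in $\mathfrak{S}_m$, and the traces and their Taylor coefficients converge. This proves the claim.

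At fixed distinct times we compute in momentum space. By Mehler's formula, the one-particle kernel at time $s_e$ is $(2\pi\omega\sinh2\omega s_e)^{-1}$ times the factor of the line $e$ in \eqref{density}. The symbol of $\bar\partial$ is $ip/2$, and $\int e^{-iq\cdot x}x^{-1}dx=2\pi/(iq)$. So one term of $V$ has the kernel $\pi^{-1}(p_1-p_2)q^{-1}\delta(p_1+p_2-p_1'-p_2')$. Since $p_1-p_2=q+\tilde q$, the direct and the exchanged kernels add up to
\[
\pi^{-1}(2+\Theta_v)\,\delta(p_1+p_2-p_1'-p_2')\,.
\]
All momentum integrals converge absolutely, because the transfers are linearly independent. Wick's theorem and the linked cluster theorem for bosons (see \cite[Chap.~2]{NO}) are finite combinatorial identities at each order in $z$. They express the coefficient of $(-\alpha)^n$ in \eqref{bN} as $\sum_G|\operatorname{Aut}G|^{-1}\int_G\mathcal{A}_G$, where $\mathcal{A}_G$ is the momentum integral of the product of these line and vertex kernels.

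The integration over $P^\circ$ gives $\pi^{n+1}/\U(\sigma)$. The one over $\varepsilon$, with the remaining factor $\delta(\sum\varepsilon_e)$ and the prefactors of the line kernels, gives $(1+O(\omega^2))/(4\pi N\omega^2)$, because $|P(\varepsilon)|\le C|\varepsilon|$. As $\sigma_e=s_e(1+O(\omega^2))$, we obtain
\[
4N\omega^2\mathcal{A}_G=\bigl(1+O(\omega^2)\bigr)\,\U^{-1}\,\E\prod_v(2+\Theta_v)\,.
\]
Finally, reverse all lines and all times, and exchange $p_e^+$ with $p_e^-$. This preserves the Gaussian weight and sends $(q,\tilde q)$ to $(-q,\tilde q)$, hence $\Theta_v$ to $-\Theta_v$. Averaging over this involution replaces the product by $\Phi_G$.
\qed

\section{The diagrams with at most three vertices}\label{diagrams}

There are three such diagrams without lines from a vertex to itself. The \emph{ladders} $L_2$ and $L_3$ have $2$ and $3$ cyclically ordered vertices, with two parallel lines from each vertex to the next. The \emph{ring} has three vertices, with one line in each direction between any two. They have $8$, $24$, and $6$ automorphisms.

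Every other diagram with more than one vertex is obtained from a smaller one by inserting, on some line, a new vertex which carries a line to itself. From $L_2$ we obtain a diagram $L_2^+$ with $2$ automorphisms. The remaining four diagrams are \emph{cacti}, that is, trees of directed circles which touch at the vertices. They are the chains $C_2,C_3,C_4$ of two, three, and four circles, with $2$ automorphisms each, and the star $C_*$, a circle touched by three others, with $3$ automorphisms.

For a cactus, $\U$ is the product of the lengths of the circles, which are integers. In $L_2$ we let the lines $1,2$ run from $v$ to $w$ and the lines $3,4$ from $w$ to $v$. With the integers $k_1\equiv s_1+s_3$ and $k_2\equiv s_2+s_4$ we have
\begin{equation}\label{U2}
\U=s_1s_2(s_3+s_4)+s_3s_4(s_1+s_2)=k_2s_1s_3+k_1s_2s_4\,.
\end{equation}
In $L_2^+$ we regard the two pieces of the subdivided line as one line. Then $\U$ is \eqref{U2} times the length of the added circle. In $L_3$, if the $i$-th pair of lines has lengths $s_i,s_i'$ and $K_i\equiv s_i+s_i'$, then $\U=K_1K_2K_3\sum_is_is_i'/K_i$. In the ring, the two lines from $i$ to $i+1$ and back have lengths $k_i\tau_i$ and $k_i(1-\tau_i)$, where $k_i$ is a positive integer, $0<\tau_i<1$, and $\sum k_i\tau_i\in\mathbb{Z}$. Here $\U=k_1k_2k_3\sum_ik_i\tau_i(1-\tau_i)$.

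For positive integers $k=(k_1,\dots,k_n)$, we denote by $\langle\cdot\rangle_k$ the mean with respect to the Haar probability measure of the group $\{\tau\in(\mathbb{R}/\mathbb{Z})^n:\sum k_i\tau_i=0\}$, with each $\tau_i$ represented in $[0,1[$. For the ring, $\int_G\varphi=\sum_kz^{k_1+k_2+k_3}k_1k_2k_3\langle\varphi\rangle_k$. If $n=3$, then $\tau_1$ and $\tau_2$ are independent and uniform. The inequality of arithmetic and geometric means therefore gives
\begin{equation}\label{ringbound}
\Bigl\langle\frac1{\sum_ik_i\tau_i(1-\tau_i)}\Bigr\rangle_k\le\frac{\pi^2}{2\sqrt{k_1k_2}}\,.
\end{equation}

\begin{lem}\label{dom}
For each of the eight diagrams and each value of $|s|$, the function $|\E\,\Phi_G|/\U$ has an integrable majorant independent of $\omega$.
\end{lem}
\proof
By \eqref{bound}, $\E\,\Phi_G$ is bounded. This settles the cacti, for which $\U\ge1$, and the ring, by \eqref{ringbound}.

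For $L_2$ and $L_2^+$ we may suppose that $s_3,s_4\ge1/2$. Then $\U\ge\kappa/4$, where $\kappa\equiv s_1+s_2$, and the momenta on the lines $3,4$ have bounded variances. Testing on the unit circulation through the lines $1$ and $2$ shows that each transfer at $v$ or $w$ has variance at least $1/\kappa$. Set $a\equiv\Theta_v+2$ and $b\equiv\Theta_w-2$. Since $\Theta\pm2=(\tilde q\pm q)(1/q\pm1/\tilde q)$, both $a$ and $b$ are sums of quotients whose numerators are differences of momenta on the lines $3,4$. Now
\[
4+\Theta_v\Theta_w=2a-2b+ab\,,\qquad\Theta_v+\Theta_w=a+b\,.
\]
So Lemma \ref{two} gives $|\E\,\Phi_G|\le C\kappa^{1/2}$ for $L_2$, and also for $L_2^+$ if the new vertex lies on line $3$ or $4$. The majorant $C\kappa^{-1/2}$ is integrable. If the new vertex lies on line $1$ or $2$, its position ranges over a set of measure $\kappa$, and the majorant $C/\kappa$ is integrable.

In $L_3$, one pair of lines, say the third, has both lengths at least $1/3$. Hence $\U\ge K_1K_2/C$, and the total momentum of that pair has bounded variance. We condition on this total momentum and on $\varepsilon$, and let $Y$ be the sum of their moduli. The half-differences $y_i$ of the two values of $P_e$ in each pair are then independent Gaussians, with variances comparable to $1/K_i$ and means $O(Y)$. Each factor $2\pm\Theta_v$ is a sum of two quotients, whose denominators have the form $q_i=y_i\pm y_{i+1}+\mathrm{const}$. In each resulting product the numerator is at most $C\prod_i(|y_i|+Y)$. We may replace it by $C(1+Y)^3(K_1K_2)^{-1/2}$ if we double the variances of the $y_i$.

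For every $\zeta\in\mathbb{C}$, the conditional mean of $|y_i-\zeta|^{-3/2}$ is at most $CK_i^{3/4}$. Integrating over $y_1$ and $y_2$ in a suitable order, we bound the conditional mean of $|q_iq_j|^{-3/2}$, $i\neq j$, by $C(K_1K_2)^{3/4}$. By H\"older's inequality the same bound holds for $|q_1q_2q_3|^{-1}=\prod_{i<j}|q_iq_j|^{-1/2}$. Thus $|\E\,\Phi_G|/\U\le C(K_1K_2)^{-3/4}$, which is integrable.
\qed

\medskip
We shall see that $\E\,\Phi_G$ has a limit for fixed $s$. Consequently,
\begin{equation}\label{sum}
\mathcal{P}_n=(-1)^n\sum_G[G]\,,\qquad[G]\equiv\frac1{|\operatorname{Aut}G|}\int_G\frac{\lim_{\omega\to0}\E\,\Phi_G}{\U}\,.
\end{equation}
To state the values, we set $\vartheta\equiv z\,d/dz$ and $g_j\equiv\sum_{k\ge1}z^k/k^j$, so that $\vartheta g_j=g_{j-1}$. For $n\in\{2,3\}$, with $\tau_{n+1}\equiv\tau_1$, we define
\begin{equation}\label{Rn}
R_n(z)\equiv\sum_{k_1,\dots,k_n\ge1}z^{k_1+\dots+k_n}\left\langle\frac{1-\frac12\sum_{i=1}^n(\tau_i-\tau_{i+1})^2}{\sum_{i=1}^nk_i\tau_i(1-\tau_i)}\right\rangle_{\!k}.
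\end{equation}

\begin{prop}\label{cacti}
Let $W\equiv-\frac1{24}g_0g_1^2-\frac12g_1(g_0-g_1)$. Then
\[
[C_2]=g_1^2\,,\qquad[C_3]=2g_0g_1^2+W\,,\qquad[C_4]+[C_*]=4g_0^2g_1^2+\tfrac43g_{-1}g_1^3+2g_1\vartheta W\,.
\]
\end{prop}
\proof
The first equality is immediate. At a vertex, let the momentum on one circle jump from $u-\eta/2$ to $u+\eta/2$. On the other circle it then jumps from $u'+\eta/2$ to $u'-\eta/2$. With $d\equiv u-u'$, the transfers are $-\eta$ and $d$, and
\begin{equation}\label{touch}
\Theta=-d/\eta-\eta/d\,.
\end{equation}
The jump $\eta$ is the sum of the $\varepsilon_e$ over the part of the cactus on the side of the second circle, so $\eta^\circ=0$. Under $\E^\circ$ the circles carry independent momenta, with variance $1/k$ on a circle of length $k$.

Take two vertices $v,w$. If they share a circle, we choose it as the first circle at both. There are three kinds of terms in $\E[\Theta_v\Theta_w]$.

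First, $\E[\eta_v\eta_w/(d_vd_w)]\to0$ by Lemma \ref{two} (i).

Second, $\E[d_v\eta_w/(\eta_vd_w)]\to r^\circ(d_v,d_w)\,j(\eta_w)$ by Lemma \ref{two} (iii). This vanishes if there is no common circle. Otherwise, let $k$ be the length of the common circle and $m$ that of the other circle through $w$. Let $l$ be the total length on the side of $v$ which contains $w$, and $l'$ the total length beyond $w$. Rule (R) gives $\varepsilon_e=-s_e/l$ on that side of $v$. So the limit is $-\frac m{k+m}\cdot\frac{l'}l$.

Third, consider $\E[d_vd_w/(\eta_v\eta_w)]$, and condition on $(\eta_v,\eta_w)$. We interpolate the momentum linearly along each line. By (R), on a circle of length $k$ the limiting conditional mean has constant slope and zero average. Its value at the point $x$ is therefore
\[
\sum_y\hat\eta_y\,S\bigl((x-x_y)/k\bigr)\,.
\]
Here $x_y$ are the positions of the vertices on the circle, $\hat\eta_y$ are the conditional means of the jumps, and $S$ is $1$-periodic with $S(x)=\frac12-x$ on $]0,1[$ and $S(0)=0$. In the limit, neither the coefficients of $\hat\eta_y$ in terms of $(\eta_v,\eta_w)$ nor $r(\eta_v,\eta_w)$ and $r(\eta_w,\eta_v)$ depend on the positions. When we average over the positions, the values of $S$ that belong to different pairs of vertices are uncorrelated and have mean zero. Only the pair $\{v,w\}$ contributes. The average is $\int_0^1S(x)S(-x)\,dx=-1/12$ if there is a common circle, and $0$ otherwise.

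The relative positions have total measure $k$ on a circle of length $k$ with two vertices, and $k^2/2$ on one with three. We put
\[
h\equiv\sum_{k,m\ge1}\frac{m\,z^{k+m}}{(k+m)^2}=\frac{g_0-g_1}2\,,\qquad
\Lambda[\phi]\equiv\sum_{k,m,m'\ge1}\frac{m\,\phi\,z^{k+m+m'}}{m'(k+m)(k+m+m')}\,.
\]
Adding the terms above, we find
\begin{align*}
[C_3]&=\bigl(2-\tfrac1{24}\bigr)g_0g_1^2-g_1h\,,\\
[C_*]&=\bigl(\tfrac43-\tfrac1{12}\bigr)g_{-1}g_1^3-2g_1\Lambda[k]\,,\\
[C_4]&=\bigl(4-\tfrac16\bigr)g_0^2g_1^2-2g_0g_1h-2g_1\Lambda[m+m']\,.
\end{align*}
Since $\Lambda[k+m+m']=g_1\vartheta h$, the statement follows.
\qed

\begin{prop}\label{L2}
We have $[L_2]=\frac14R_2$ and $[L_2^+]=2g_1\vartheta[L_2]-\frac12g_1g_0^2$.
\end{prop}
\proof
The transfers at $w$ are $q=p_1^+-p_3^-$ and $\tilde q=p_3^--p_2^+$. Those at $v$ are $q'=p_3^+-p_1^-$ and $\tilde q'=p_3^+-p_2^-$. Thus
\begin{equation}\label{leak}
q+q'=\varepsilon_1+\varepsilon_3\,,\qquad\tilde q'-\tilde q=\varepsilon_2+\varepsilon_3\,.
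\end{equation}
The circulation which minimises $\sum s_eP_e^2$ with $q=1$ has $P_1=s_3/k_1$ and $P_4=s_2/k_2$. Hence
\[
r\equiv r^\circ(\tilde q,q)=\frac{s_3}{k_1}-\frac{s_2}{k_2}=\tau_2-\tau_1\,,\qquad\text{where }\tau_1\equiv\frac{s_1}{k_1}\,,\ \tau_2\equiv\frac{s_4}{k_2}\,.
\]
Let $\tilde r$ be obtained from $r$ by exchanging the lines $3$ and $4$. By Lemma \ref{two} (i) and (ii), $\E[4+\Theta_v\Theta_w]\to(1-r^2)+(1-\tilde r^2)$. The two summands are non-negative and have the same integral against $1/\U$. Moreover, $\int_{L_2}\varphi=\sum_kz^{k_1+k_2}k_1k_2\langle\varphi\rangle_k$. Together with \eqref{U2}, this gives $[L_2]=R_2/4$.

To compute $[L_2^+]$ we keep the factor $1/8$, place the new vertex $0$ on each of the four lines in turn, and integrate over its position. The sum over the length of the added circle gives a factor $g_1$. The positions have total measure $l\equiv k_1+k_2$, so the part $8+2\Theta_v\Theta_w$ of $\Phi_G$ contributes $2g_1\vartheta[L_2]$.

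There remains $2\Theta_0(\Theta_v+\Theta_w)$, with $\Theta_0$ as in \eqref{touch}. Here $\eta$ is the jump on the subdivided line, and \eqref{leak} still holds if we include $\eta$ in the $\varepsilon_e$ of that line. The term $\eta/d$ contributes nothing, by Lemma \ref{two} (i). Suppose that the vertex lies on line $1$. Rule (R) with $\eta=1$ gives $j(\varepsilon_1)=1-s_1/l$ and $j(\varepsilon_i)=-s_i/l$ for $i\ge2$. Also $r^\circ(d,q)=-r^\circ(d,q')=s_3/k_1$ and $r^\circ(\tilde q',q')=-r$. So Lemma \ref{two} (iii) and \eqref{leak} yield
\[
\E\Bigl[\frac d\eta\Bigl(\frac{\tilde q}q+\frac{\tilde q'}{q'}\Bigr)\Bigr]\to\frac{s_3}{k_1}\,j\bigl(\tilde q-\tilde q'-r(q+q')\bigr)=\frac{s_3}{k_1}\cdot\frac{s_2+s_3-rk_2}l\,.
\]
The integration over the position multiplies this by $s_1$. The contribution of line $3$ follows by the exchange $1\leftrightarrow3$, $2\leftrightarrow4$, which reverses the sign of $r$. The two add up to $s_1s_3/k_1$. Likewise, the lines $2$ and $4$ give $s_2s_4/k_2$. After division by \eqref{U2}, the total is $1/(k_1k_2)$, and $\int_{L_2}(k_1k_2)^{-1}=g_0^2$. The terms $q/\tilde q+q'/\tilde q'$ give the same integral. With the sign in \eqref{touch}, the contribution is $-\frac18\cdot2\cdot2\,g_1g_0^2$.
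\qed

\begin{prop}\label{L3}
We have $[L_3]=0$ and $[\mathrm{ring}]=\frac13R_3$.
\end{prop}
\proof
On the circulations of $L_3$ the transfers are $y_i\mp y_{i+1}$, in the notation of Lemma \ref{dom}. So Lemma \ref{two} (i) applies to all terms. There $\Theta_i=2(y_i^2+y_{i+1}^2)/(y_i^2-y_{i+1}^2)$, and these three functions satisfy $\sum_{i<j}\Theta_i\Theta_j=-4$ identically. Hence $\E\,\Phi_G\to0$.

A circulation of the ring has momenta $y_i+\xi$ on the line from $i$ to $i+1$ and $y_i$ on the opposite line. The transfers at the vertex $i$ satisfy $q_i^\circ=\xi$ and $\tilde q_i^\circ=y_{i-1}-y_i$. Thus $\sum_i\tilde q_i^\circ=0$ and $r^\circ(\tilde q_i,q_i)=\tau_i-\tau_{i-1}$. By Lemma \ref{two} (ii) for the first sum below, and (i) for the other two,
\[
\sum_{i<j}\E\frac{\tilde q_i\tilde q_j}{q_iq_j}\to-\frac12\sum_i(\tau_i-\tau_{i+1})^2\,,\qquad
\sum_{i\neq j}\E\frac{\tilde q_iq_j}{q_i\tilde q_j}\to-3\,,\qquad
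\sum_{i<j}\E\frac{q_iq_j}{\tilde q_i\tilde q_j}\to0\,.
\]
So $\E\,\Phi_G\to2-\sum_i(\tau_i-\tau_{i+1})^2$. It remains to divide by $6\,\U$ and integrate.
\qed

\section{Asymptotic behaviour of $a_N$ as $\alpha\to0$}\label{asymptotics}

Most of the terms just computed cancel when the pressure is expressed through the density.

\begin{thm}\label{third}
Expansion \eqref{free} holds with
\begin{align*}
f_2(\rho)&=-\tfrac14R_2(1-e^{-\rho})+\tfrac1{24}\rho^2(e^\rho-1)+\tfrac12\rho(e^\rho-1-\rho)\,,\\
f_3(\rho)&=\tfrac13R_3(1-e^{-\rho})-\tfrac12\rho(e^\rho-1)^2\,,
\end{align*}
where $R_2$ and $R_3$ are defined in \eqref{Rn}.
\end{thm}
\proof
Let $\alpha\ge0$. By \eqref{sum} and Propositions \ref{cacti}--\ref{L3}, with $M\equiv R_2/4+W$,
\begin{equation}\label{P123}
\mathcal{P}_1=-g_1^2\,,\quad\mathcal{P}_2=2g_0g_1^2+M\,,\quad-\mathcal{P}_3=4g_0^2g_1^2+\tfrac43g_{-1}g_1^3+2g_1\vartheta M+\tfrac13R_3-\tfrac12g_1g_0^2\,.
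\end{equation}
Set $F(\alpha,\rho)\equiv\sum_{N\ge2}a_N(\alpha)\rho^N/(N-1)$. The definition of the virial coefficients gives $\mathcal{P}=\rho+\rho\,\partial_\rho F-F$ and $z=\rho\exp(\partial_\rho F)$. Hence, at fixed $z$,
\begin{equation}\label{HF}
\partial_\alpha\mathcal{P}=-(\partial_\alpha F)(\alpha,\rho)\,.
\end{equation}
Write $f\equiv F(\alpha,\rho)-F(0,\rho)=\sum_{n\ge1}\alpha^nf_n(\rho)$. For free bosons $\rho=g_1(z)=-\log(1-z)$, so in general $\rho=g_1(ze^{-\partial_\rho f})$. At order zero, \eqref{HF} gives $f_1=\rho^2$. Then
\[
\rho=g_1-2\alpha g_0g_1+\alpha^2\bigl(4g_0^2g_1+2g_{-1}g_1^2-g_0f_2'(g_1)\bigr)+O(\alpha^3)\,.
\]
The next two orders of \eqref{HF} read
\[
\mathcal{P}_2=2g_0g_1^2-f_2(g_1)\,,\qquad-\mathcal{P}_3=4g_0^2g_1^2+\tfrac43g_{-1}g_1^3-2g_1\vartheta\bigl(f_2(g_1)\bigr)+f_3(g_1)\,.
\]
Comparison with \eqref{P123} yields $f_2(g_1)=-M$ and $f_3(g_1)=\frac13R_3-\frac12g_1g_0^2$. Finally, we substitute $z=1-e^{-\rho}$, for which $g_1=\rho$ and $g_0=e^\rho-1$.
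\qed

\medskip
We can now answer the question raised in \cite{KMMO}.

\begin{thm}\label{main}
The following statements hold.
\begin{enumerate}
\item[(i)] For every $N\ge3$, the function $a_N$ is of class $C^2$ on $\mathbb{R}$.
\item[(ii)] Expansion \eqref{a4} holds with the constant $c>0$ of \eqref{c}. In particular, $a_4$ is not of class $C^3$ near $0$.
\item[(iii)] There are infinitely many $N$ for which $a_N$ is not of class $C^3$ near $0$.
\end{enumerate}
\end{thm}
\proof
By Theorems \ref{analytic} and \ref{third}, for $N\ge3$ the function $a_N$ is near $0$ a convergent series in $|\alpha|$ without linear term. This proves (i). It also shows that $a_N$ fails to be of class $C^3$ exactly when the coefficient of $\rho^N$ in $f_3$ is not zero.

We turn to (ii). For free bosons $a_4(0)=0$. With $\lambda\equiv\log(2+\sqrt3)/\sqrt3$, elementary integration shows that the means in \eqref{Rn} for $k=(1,1),(2,1),(3,1),(2,2)$ are $2$, $\frac32$, $\frac43-\frac\lambda6$, and $1+\frac\lambda4$. Therefore
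\begin{equation}\label{f2}
f_2(\rho)=-\frac{\rho^2}2+\frac{\rho^3}{24}+\frac{1+\lambda}{48}\,\rho^4+O(\rho^5)\,,
\end{equation}
which gives the first term of \eqref{a4}.

For $k=(1,1,1)$ the quotient in \eqref{Rn} is identically $3/2$. Indeed, if $\sum\tau_i=1$, its numerator is $3\sum_{i<j}\tau_i\tau_j$ and its denominator is $2\sum_{i<j}\tau_i\tau_j$. The case $\sum\tau_i=2$ follows by the symmetry $\tau\mapsto1-\tau$. Let $I$ be the mean for $k=(2,1,1)$. Then $\frac13R_3=\frac12z^3+Iz^4+O(z^5)$, and
\begin{equation}\label{f3}
f_3(\rho)=\Bigl(I-\frac54\Bigr)\rho^4+O(\rho^5)\,.
\end{equation}
To compute $I$ we set $s\equiv\tau_2+\tau_3$ and $w\equiv\tau_2-\tau_3$. The quotient becomes
\[
\frac{1-(\tau_1-s/2)^2-3w^2/4}{2\tau_1(1-\tau_1)+s-(s^2+w^2)/2}\,.
\]
By the symmetries $\tau\mapsto1-\tau$ and $\tau_2\leftrightarrow\tau_3$ we may restrict to $0<w<s<1$. The probability measure is then $ds\,dw$ on each of the two sheets $\tau_1=1-s/2$ and $\tau_1=(1-s)/2$. On these the quotient equals, respectively,
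\[
1-\frac12\cdot\frac{w^2}{2s(2-s)-w^2}\qquad\text{and}\qquad\frac32-\frac{s(1-s)}{1+2s(1-s)-w^2}\,.
\]
The triangle has area $1/2$, so $I=5/4-c/3$. By \eqref{free} and \eqref{f3}, the coefficient of $|\alpha|^3$ in $a_4$ is $-c$.

To prove (iii), note that the numerator in \eqref{Rn} lies in $[0,1]$. By \eqref{ringbound}, the series $R_3$ converges for $|z|<1$, and
\[
0\le R_3(z)\le\frac{\pi^2}2\,g_{1/2}(z)^2g_0(z)\le\frac{\pi^3}{2(1-z)^2}\qquad\forall z\in[0,1[\,.
\]
So $f_3$ is the Taylor series at $0$ of a real analytic function on $]-\log2,+\infty[$ which equals $-\frac12\rho e^{2\rho}+O(e^{2\rho})$ as $\rho\to+\infty$. Such a function is not a polynomial, so infinitely many of its Taylor coefficients are non-zero.
\qed

\medskip
We close with some comments. Formula \eqref{f2} reproduces the second order terms of $a_2$, $a_3$, and $a_4$ quoted in \cite[(3)--(5)]{KMMO}. The absence of a term in $\rho^3$ from \eqref{f3} is what Sen's symmetry \cite{Se} requires, since that symmetry and Theorem \ref{analytic} make $a_3$ analytic on all of $\mathbb{R}$. Neither fact was used above, so both serve as checks on the computation.

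Integration by parts on $[0,2]$ shows that the coefficient of $\cos\pi Q\alpha$ in the Fourier series of $a_4$ is $-12c/(\pi Q)^4+O(Q^{-6})$. The conjecture would have made it exponentially small. The decay is still fast, which is consistent with the short trigonometric fit found in \cite{KMMO}.

Finally, Theorem \ref{third} gives the coefficient of $|\alpha|^3$ in each $a_N$ as a finite sum of double integrals of rational functions. We have not determined whether it is non-zero for every $N\ge5$.

\end{document}
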